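\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\Pt{\mathcal P}
\newcommand\dir{\operatorname{dir}}
\newcommand\dg{^\circ}

\begin{document}
\title{A Complete Classification of Sparse-Yao Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Sparse-Yao graph $YY_k$ (also called the Yao-Yao graph) is a spanner for every even $k\ge 8$. Together with the known counterexamples, this settles all values of $k$: the graph $YY_k$ is a spanner if and only if $k$ is even and $k\ge 8$.
\end{abstract}

\section{Introduction}
Fix a finite planar point set $\Pt$ and an integer $k\ge2$. The rays at angles $2j\pi/k$ divide the plane into $k$ half-open cones. In the Yao graph $Y_k$~\cite{Yao}, each point sends a directed edge to the nearest point in each of the cones translated to it. The Sparse-Yao graph $YY_k$~\cite{LWWF} is obtained by a second round, in which each point retains only the shortest edge that arrives in each of its cones. Throughout, equal distances are resolved by a generic infinitesimal perturbation of $\Pt$.

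The second round reduces the maximum degree to $2k$ by a purely local rule, which makes $YY_k$ attractive for wireless networks. The question is whether short paths survive it. An undirected graph on $\Pt$ is a \emph{$t$-spanner} if any two points $a,b$ are joined by a path of length at most $t|ab|$; see~\cite{NS}. We say that $YY_k$ is a \emph{spanner} if, with directions ignored, it is a $t$-spanner for some $t$ independent of $\Pt$. Whether this is so is Problem~70 of the Open Problems Project~\cite{TOPP}.

Table~\ref{tab} lists the known answers. Bauer and Damian~\cite{BD} gave the first positive one, for multiples of six from $36$ on. Li and Zhan~\cite{LZ} added all even $k\ge84$. Jin, Li and Zhan~\cite{JLZ} then showed that no odd $k$ works. These results leave open thirty even values, the smallest being $8$ and $10$.

\begin{table}[htpb]
\centering
\begin{tabular}{|l|l|}\hline
Parameter $k$ & Is $YY_k$ a $t$-spanner for constant $t$?\\ \hline\hline
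$k\in\{2,3,4,5,6\}$ & No~\cite{Molla,DMP,Barba}\\ \hline
odd $k\ge7$ & No~\cite{JLZ}\\ \hline
$k=36,42,48,\dots$ & Yes, $t=11.67$~\cite{BD}\\ \hline
even $k\ge84$ & Yes, $t=6.03+O(1/k)$~\cite{LZ}\\ \hline
every even $k\ge8$ & Yes [this paper]\\ \hline
\end{tabular}
\caption{Spanning properties of Sparse-Yao graphs.}\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
For every even $k\ge8$, $YY_k$ is a $t$-spanner with $t=10^6k^2$.
\end{theorem}

\begin{corollary}
$YY_k$ is a spanner if and only if $k$ is even and $k\ge8$.
\end{corollary}

We have not tried to make $t$ small. By~\cite{LZ}, a single constant serves all even $k\ge8$.

The outline of our proof comes from~\cite{BD}: take an auxiliary spanner whose edges have empty regions, and route along the boundary of those regions. Our region is half of a lune. The curved trapezoid of~\cite{LZ} is a truncated half-lune, and Lem.~\ref{lem:cavity} adapts their containment lemma for it.

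Both papers pay for each discarded edge immediately, which requires narrow cones. We instead pay for all the detours around an empty pocket together. A point on one side of the pocket picks a Yao neighbor on the other side. If that edge is discarded, the edge that displaces it crosses the line through the first point parallel to a cone ray. A point beyond that line then picks a neighbor on the first side, and so on. Roughly, every such line across the pocket meets an edge of $YY_k$ at one of its two ends. Edges of $YY_k$ are cheap compared with recursively built paths, so only one side has to be paid for. The paths that link these edges have pockets of their own, in the next ray direction, which we treat recursively.

\subsection{Notation and Definitions}
From now on $k\ge8$ is even, and
\[
\theta=360\dg/k\le45\dg,\qquad \gamma=2\cos\theta\in[\sqrt2,2),\qquad \kappa=2-\gamma .
\]
By our convention and by continuity, we may assume that all distances in $\Pt$ are distinct. A small rotation, followed by a smaller perturbation, leaves $YY_k$ unchanged. So we also assume that no three points are collinear, no four are cocircular, and no two lie on a line parallel or perpendicular to a ray. A region is \emph{empty} if it contains no point of $\Pt$ except those that define it.

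A \emph{frame} is a pair $(e_0,e_1)$ of unit vectors on consecutive rays, in either order. The vector $e_2=\gamma e_1-e_0$ lies on the next ray. We draw a frame with $e_0$ pointing right and $e_1$ pointing up and right, reflecting the plane if necessary. The words left, right, above and below refer to this drawing, and ``left of $uv$'' refers to the directed line from $u$ to $v$. The angle from $e_0$ to $v-u$ is $\dir(uv)$. The closed cone of directions from $\alpha$ to $\beta$ is $K[\alpha,\beta]$, and $C=K[0,\theta]$. Since $k$ is even, $-C$ is also one of the $k$ cones.

Write vectors as $xe_0+ye_1$, and put $\xi=\gamma x+y$ and $X=x+y\cos\theta$. Thus $X$ is the usual abscissa. We call $y$ the \emph{level}, and abbreviate $x(v)-x(u)$ to $x(uv)$, and likewise for $y,\xi,X$. A unit vector of direction $\psi$ has
\[
y=\frac{\sin\psi}{\sin\theta},\qquad x=\frac{\sin(\theta-\psi)}{\sin\theta},\qquad \xi=\frac{\sin(2\theta-\psi)}{\sin\theta}.
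\]
Let $N$ be the norm whose unit ball is the regular $k$-gon with vertices at distance $1$ on the rays. Then $|v|\le N(v)\le1.083|v|$. It equals $x+y$ on $C$ and $\xi-x$ on $K[\theta,2\theta]$. Moreover,
\begin{equation}\label{eq:N}
\begin{array}{ll}
N\le y &\text{on }K[\theta,90\dg+\theta],\\
N\le y+x/20 &\text{on }K[\theta,90\dg+3\theta/4],\\
N\le -x+\xi/5 &\text{on }K[2\theta,90\dg+\theta].
\end{array}
\end{equation}
By convexity it suffices to test the two bounding unit vectors. At the first, equality holds. At the second, each right side exceeds $1.083$, except in the first line for $k=8$, where both sides equal $1$.

The \emph{lune} $L(u,v)$ is the set of all $w$ with $|uw|,|vw|<|uv|$. Its part to the right of $uv$ is the \emph{half-lune} $H(u,v)$. The pair $(u,v)$ is \emph{free} if $H(u,v)$ is empty, and a path is free if all its edges are. Let $R(u,v)$ be the axis-parallel rectangle with diagonal $uv$. For $v\in u+C$, let $\Pi(u,v)=(u+C)\cap(v-C)$. Apart from $u$ and $v$, both regions lie in $L(u,v)$. We use two more facts without comment. If $v,w\in u+C$ and $0<|uw|<|uv|$, then $w\in L(u,v)$. If the segments $ab$ and $cd$ meet, then $|ab|+|cd|\ge|ad|+|cb|$.

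Sec.~\ref{sec:pre} states our lemmas, Sec.~\ref{sec:main} derives Thm.~\ref{thm:main} from them, and Sec.~\ref{sec:proofs} proves them.

\section{Preliminaries}\label{sec:pre}
We use one published result.

\begin{theorem}[Xia~\cite{Xia}]\label{thm:del}
The Delaunay triangulation is a $2$-spanner.
\end{theorem}

The first lemma reduces the problem to free pairs. The second produces new free pairs, and the third describes the edge that displaces a Yao edge.

\begin{lemma}\label{lem:span}
Any $a,b\in\Pt$ are joined by a path of length at most $480|ab|$, each edge of which has an empty half-lune on at least one side.
\end{lemma}

\begin{lemma}\label{lem:cavity}
Let $(p,q)$ be free, and let $A,B$ lie on or left of $pq$, with $|AB|\le\min(|pB|,|Aq|)$. Let $S$ be $L(A,B)$ or $H(A,B)$, and suppose that its closure meets the line $pq$ only inside the segment $pq$. Then no point of $\Pt\cap S$ is right of $pq$. The supposition holds if $\angle Bpq$ and $\angle Aqp$ are at most $90\dg$.
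\end{lemma}

\begin{lemma}\label{lem:keep}
Let $a,c\in\Pt$ with $a\in c+C$, and suppose that $L(c,a)$ contains no point of $\Pt$ below $a$. Then $a\to c$ is an edge of $Y_k$. Let $c'\to c$ be the edge that $c$ retains in $c+C$.
\begin{enumerate}
\item[(a)] $y(c')\ge y(a)$.
\item[(b)] No point of $\Pt$ in $c+C$ and right of $cc'$ is nearer to $c$ than $c'$ is. The regions $R(c,c')$ and $\Pi(c,c')$ are empty.
\item[(c)] Let $w\ne a$ be a point of $\Pt$ in $a-C$ with $x(w)>x(c)$. Then $\theta<\dir(wc)<90\dg+\theta$ and $x(cw)\le y(wa)$. Also $|wr|\ge|cr|$ for all $r\in c+C$ with $x(r)\le x(a)$ and $y(r)\ge y(a)$.
\end{enumerate}
\end{lemma}

\paragraph{Bases and records.}
A \emph{base} is a free pair $(p,q)$ with $0<\dir(pq)<90\dg$ in a given frame. Its \emph{zone} $Z$ consists of the points of $\Pt$ on or left of $pq$ with levels in $[y(p),y(q)]$.

Some bases come with an edge of $YY_k$ into $q$. We call the base \emph{latched} by $q^*\in Z\setminus\{q\}$ if
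\begin{itemize}
\item $\dir(pq)<\theta$, $\Pi(p,q)$ is empty, and $q^*\to q$ is an edge of $YY_k$; and
\item no point of $\Pt$ in $q-C$ and right of $q^*q$ is nearer to $q$ than $q^*$ is.
\end{itemize}
For an unlatched base put $q^*=q$. The \emph{width} $\omega$ is $0$ for a latched base and $\max(0,x(pq))$ otherwise. Every $z\in Z$, except a latched $q$, has $x(pz)\le\omega$.

The first \emph{record} is $p$. The record after $u$ is the lowest point $m\in Z$ with $\xi(m)>\xi(u)$. If $\dir(pq)<2\theta$, the records form a \emph{staircase} from $p$ to $q$. Otherwise $p$ is the only record. The levels between consecutive records $u,m$ with $y(m)\le y(q^*)$ form an \emph{inner cell} $(u,m)$. The levels above the last inner cell, or all levels if there is none, form the \emph{last cell}. We refer to a cell by the record $u$ at its bottom.

When working in the cell of $u$, we call a point $z$ above $u$ \emph{hidden} if $\xi(z)<\xi(u)$. Its \emph{depth} is
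\[
\rho(z)=\max(|uz|,-x(uz)).
\]
This is $-x(uz)$ if $z$ is hidden and $|uz|$ otherwise.

\paragraph{Probes.}
A \emph{run} on a base moves a \emph{pointer} $v\in Z$ upward from $p$ in response to probes. A \emph{probe} is a point $a\in\Pt$ with $y(v)<y(a)<y(q^*)$ and
\begin{equation}\label{eq:sep}
x(a)\ge\max(x(p),x(q))+y(aq)/2,
\end{equation}
together with a lower point $c\in Z$, its \emph{target}, such that $L(c,a)$ has no point of $\Pt$ below $a$. By~\eqref{eq:sep}, all zone points below $a$ lie in $a-C$, so Lem.~\ref{lem:keep} applies and defines $c'$. We also allow $a=q$ when the base is unlatched, $\dir(pq)<\theta$, and $p,q$ are its only records.

Let $u$ be the highest record below $a$. If the pointer is below $u$, it first moves to $u$. Put $\mu=-x(uc)$. In an inner cell $(u,m)$, let $z$ have the least depth among all points of $\Pt$ with level at least $y(a)$. The responses are as follows.
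\begin{enumerate}
\item[(R1)] Inner cell, $\rho(z)<\mu$. We call $z$ the \emph{apex}. The pointer moves to $z$ if $z$ is below $m$, and to $m$ otherwise.
\item[(R2)] Inner cell, $\rho(z)\ge\mu$ and $y(c')\ge y(m)$. The apex is $c$, and the pointer moves to $m$.
\item[(R3)] Last cell, and $c+C$ contains a zone point with level in $(y(a),y(q^*)]$. The pointer moves to such a point with the largest $x$.
\end{enumerate}
The levels between $a$ and the new pointer are then \emph{covered}. In all other cases the probe is an \emph{exit}, and no further probe is allowed.

\begin{lemma}\label{lem:resp}
\begin{enumerate}
\item[(a)] The staircase is free, its directions lie in $(0,2\theta)$, and no zone point is right of it.
\item[(b)] The target is $u$ or is hidden. In an exit, $c'$ is right of $pq$ and below $q$.
\item[(c)] After any other probe, the new pointer $v'$ lies in $c+C$, and every zone point with level in $(y(a),y(v'))$ has a smaller $x$ than $v'$.
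\end{enumerate}
\end{lemma}

For a cell that has been probed, let $b$ be the total length of its uncovered levels below its last probe, and let $f$ be the total length of its covered levels. Let $\rho$ be the depth of the point produced by the last probe: the apex in (R1) and (R2), the pointer in (R3), and the target in an exit.

\begin{lemma}\label{lem:budget}
$b-\rho\ge\frac{\kappa}{16}\min(b,f)$.
\end{lemma}

A run can be \emph{stopped} at a point $s$ in three ways.
\begin{enumerate}
\item[(S1)] There was no exit, and $s=q$. For a latched base, the levels above $q^*$ then count as covered.
\item[(S2)] There was an exit, and $s$ is its target.
\item[(S3)] There was no exit, $s\in Z\setminus\{q\}$ is not below the pointer $v$, and $X(w)<X(s)$ for all $w\in Z$ with $y(v)\le y(w)<y(s)$.
\end{enumerate}

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item[(a)] If a probe in the cell of $u$ produces a hidden point $z$, there is a free path from $u$ to $z$ with directions in $(2\theta,90\dg+\theta)$.
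\item[(b)] Put $\bar s=q^*$ in (S1) and $\bar s=s$ in (S3). Let $u$ be the highest record that is above neither $\bar s$ nor $q^*$, and let $v$ be the higher of $u$ and the pointer. There is a free path from $v$ to $\bar s$ with directions in $(\theta,90\dg+\theta)$. If one of them exceeds $90\dg+3\theta/4$, then the base is latched, $s=q$, and $|q^*q|\le2y(q^*q)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:bridge}
Let $z$ be the apex of the last probe in an inner cell $(u,m)$. Then $x(z)\le x(m)$, unless $z$ is a hidden pointer below $m$. If $x(z)\le x(m)$, there is a free path from $u$ through $z$ to $m$, called the \emph{bridge}, with these properties.
\begin{enumerate}
\item[(a)] It lies on or left of $um$, and the region between them is empty.
\item[(b)] If $z$ is hidden, the part from $u$ to $z$ is the path of Lem.~\ref{lem:chain}(a). Otherwise, if $z\ne u$, it is one edge with direction in $(\theta,2\theta)$, and is a latched base in the frame $(e_1,e_2)$.
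\item[(c)] If $z$ is above $m$, the part from $z$ to $m$ has directions in $(\theta-90\dg,0)$. If $z$ is below $m$, it is one edge with direction in $(0,\theta)$. In case (R2) this edge, reversed, is a latched base in the frame $(-e_1,-e_0)$.
\item[(d)] Each edge is shorter than $um$, or is $um$ itself and is latched.
\end{enumerate}
\end{lemma}

\paragraph{Tracks and the sweep.}
A \emph{track} is a path from $p$ to a record that crosses each inner cell $(u,m)$ on its way either by the \emph{plain} edge $um$ or by the bridge. Its directions are within $90\dg$ of $e_1$. So if we turn the picture until $e_1$ points right, the track becomes the graph of a function. We call $-x$ the \emph{height}. The rising edges of this graph are \emph{back edges}, and the falling ones are \emph{forward edges}. Its local minima are records.

A back edge is a base in the frame $(e_1,e_2)$, with coordinates $(\xi,-x)$. A forward edge, reversed, is a base in the frame $(-e_1,-e_0)$, with coordinates $(-y,-x)$. In both frames the level is the height. We regard an edge as latched only when Lem.~\ref{lem:bridge} says so.

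\begin{lemma}\label{lem:zones}
Let the cell $(u,m)$ be crossed by its bridge, with apex $z$ and last probe $a$. In the original frame:
\begin{enumerate}
\item[(a)] every point $w\ne z$ in the zone of a back edge of the bridge has $y(w)<y(a)$;
\item[(b)] every point $w$ with $x(z)<x(w)\le x(u)$ in the zone of a forward edge of this or a later cell has $\xi(uw)\ge x(zw)$.
\end{enumerate}
\end{lemma}

At a given height, a back edge and the next edge of the track that reaches this height are \emph{partners}. The horizontal segment between them lies under the track, so it is empty.

The \emph{sweep} raises a horizontal line and maintains a run on every edge of the track. An edge is \emph{live} until it is stopped or deleted. It is \emph{ahead} if its pointer is above the line, or if it is latched and its point $q^*$ is not above the line. In either case the current height is covered on that edge. The rules are these.
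\begin{itemize}
\item When the line reaches the top of a live edge, that edge is stopped by (S1).
\item Suppose that two live edges are partners just above the line and neither is ahead. The higher of their pointers, $a$, lies on the line. It is used as a probe for the other edge, $g$.
\item If this probe is an exit, let $e$ be the partner of $g$ just above the height of $c'$. We stop $g$ at $c$ by (S2), stop $e$ at $c'$ by (S3), and delete the edges between them. The edge $cc'$ of $YY_k$ is called a \emph{shortcut}.
\end{itemize}

\begin{lemma}\label{lem:sweep}
The sweep is well defined: each such $a$ is a probe for $g$ with a suitable target, and (S3) applies to $e$. No edge is stopped or deleted by two different shortcuts.
\end{lemma}

\section{$YY_k$ is a Spanner for Even $k\ge8$}\label{sec:main}
Let $D$ denote distance in $YY_k$, and put $\lambda=\kappa/50000$ and $\eta=50\lambda$.

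\begin{theorem}\label{thm:free}
Every pair $p,q$ with an empty half-lune has $D(p,q)\le N(q-p)/\lambda$.
\end{theorem}

\begin{proof}
An edge of the Euclidean minimum spanning tree has an empty lune and so belongs to $YY_k$. Hence $D$ is finite. Let $t$ be the largest ratio $D/N$ over pairs with an empty half-lune, and suppose that $t>1/\lambda$. Put $d=D/t$. Then
\begin{equation}\label{eq:d}
d\le N\ \text{ on free pairs},\qquad d(u,v)\le\lambda|uv|\ \text{ on edges of }YY_k .
\end{equation}
We prove two claims. The first says that covered levels are almost free of charge.

\medskip\noindent{\bf Claim A.} \emph{Let a run on a base $(p,q)$ be stopped at $s$. Let $U$ and $V$ be the lengths of the uncovered and covered levels in $[y(p),y(s)]$, and put $\delta=\omega-x(ps)\ge0$. Then}
\[
d(p,s)\le\omega-\eta\delta+U+2\lambda V .
\]
\emph{There are two modifications. For a latched base stopped at $q$, we put $\delta=0$ and add $\lambda x(pq)$ on the right. In (S2), we measure $U$ and $V$ up to the exit probe $a$ and add $2\lambda y(sa)$ on the left.}

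\medskip
For an inner cell $(u,m)$, put $h=y(um)$ and $\nu=\max(0,-x(um))$. Its \emph{weight} in a track is
\[
W=\begin{cases}
h-(\gamma-1-2\lambda)\nu&\text{if it is crossed by the plain edge,}\\
(1+2\lambda)\rho+T+\lambda(b+f)-\tau&\text{if it is crossed by the bridge.}
\end{cases}
\]
Here $T=h-b-f$. This is $y(zm)$ if the apex $z$ is a pointer below $m$, and $0$ otherwise. The bridge is \emph{tight} if $b+f\le1.2\rho$ and $\nu\le\rho/2$. We put $\tau=3.5\lambda\rho$ for a tight bridge and $\tau=0$ for any other.

\medskip\noindent{\bf Claim B.} \emph{Let a track run from $p$ to a record $u$, and let $M$ be the maximum of $x(pw)$ over its vertices $w$. Then $d(p,u)\le M+\sum W$.}

\medskip
We use induction on the length of the base, taking latched bases first among those of equal length. Claim~B for a base uses Claim~A for the edges of the track. These come earlier in the order, by Lem.~\ref{lem:bridge}(d) and because a track of a latched base ends before $q$. The one exception is a track consisting of the plain edge $pq$, for which Claim~B follows from~\eqref{eq:d}.

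\paragraph{Proof of Claim B.}
Run the sweep. Let the edge $e=(p_e,q_e)$ be stopped at $s_e$, where $s_e=p_e$ if $e$ is deleted. Use its own frame to define $\omega_e$ and $\delta_e$. Let $\chi_e=x(p_eq_e)$ in that frame if $e$ is latched, and $\chi_e=0$ otherwise. The paths from $p_e$ to $s_e$ given by Claim~A, together with the shortcuts, form a walk from $p$ to $u$.

Consider a shortcut $cc'$ from an edge $g$. In the frame of $g$, its length is at most $X(cc')+y(cc')$, and $y(cc')\le y(s_gq_g)$. The horizontal extent $X(cc')$ is the sum of $X(s_eq_e)$ over the edges $e$ that it stops or deletes, each taken in its own frame. For these edges,
\[
X(s_eq_e)\le x(s_eq_e)+y(s_eq_e)=\delta_e+\big(x(p_eq_e)-\omega_e\big)+y(s_eq_e)\le\delta_e+\chi_e+y(s_eq_e).
\]
We charge the shortcut to these edges. Each edge of the track then contributes at most
\begin{equation}\label{eq:edge}
\omega_e+\lambda\chi_e-(\eta-\lambda)\delta_e
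\end{equation}
plus a cost for each height that it spans. An uncovered height counted in Claim~A costs $1$, and every other height costs at most $2\lambda$. For an edge stopped by (S2), the extra term in Claim~A pays for the heights between $c$ and $a$.

\emph{Of two partners, at most one pays $1$ at a given height.} If both are live when the line passes, one is ahead. Otherwise one of them has been stopped or deleted by a shortcut. Such an edge pays $1$ above the exit probe only if it is the edge on which the shortcut lands, and only below $c'$. There its partner is $g$ or a deleted edge.

So a back edge and its partner together pay at most $1+2\lambda$ per unit height. A forward edge has no partner only if it is the first edge to reach that height, and such heights have total length $M$.

Now add up by cells. A plain forward edge has width $h$. A plain back edge has width $h-\gamma\nu$ and spans height $\nu$. The back edges of a bridge span height at most $\rho$, its widths sum to $T$, and its values $\chi_e$ sum to at most $b+f$. This proves the claim except for the terms $\tau$.

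Take a tight bridge over $(u,m)$, and measure heights from $u$. A shortcut replaces a piece of the track that begins on a back edge and ends on a forward edge. So the walk uses an initial piece of the back part, ending at a point $s$, and a final piece of the forward part, beginning at a point $s'$. Either piece may be missing. A shortcut never ends at the top of the edge that it stops, so either $s=s'=z$ or neither of them is $z$.

Suppose first that neither $s$ nor $s'$ has height above $0.9\rho$. An exit probe on the bridge is no higher than its landing point, if that is on the bridge, and otherwise has height at most $\nu$. Hence no edge of the bridge pays $1$ at heights in $(0.9\rho,\rho)$. Partners at these heights both belong to the bridge, so we save at least $0.1(1-2\lambda)\rho\ge\tau$.

Otherwise we use the terms $\delta_e$. By telescoping, their sum over the back piece is at least $-\xi(us)$, and their sum over the forward piece is at least $y(us')-b-f$. Both bounds also hold for a complete latched edge, where $\delta_e=0$. Recall that $\xi=\gamma x+y$. If $s=s'=z$, add the two bounds. If $s\ne z$ is above $0.9\rho$, use the first, with $y(us)\le b+f$ from Lem.~\ref{lem:zones}(a). If $s'\ne z$ is above $0.9\rho$, use the second, with $\xi(us')\ge0$ from Lem.~\ref{lem:zones}(b). In each case
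\[
\sum\delta_e\ge0.9\gamma\rho-(b+f)\ge\rho/14 ,
\]
and~\eqref{eq:edge} saves $(\eta-\lambda)\rho/14=\tau$.

\paragraph{Proof of Claim A.}
Suppose that the last probe in the cell of $u$ produces a hidden point $z$. Then $-\xi(uz)\ge\max(0,\gamma\rho-b-f)$, and we have
\begin{equation}\label{eq:slack}
(b-\rho)-\xi(uz)/5\ \ge\ \kappa\rho/400 .
\end{equation}
Indeed, if $f\ge\rho/5$, this follows from Lem.~\ref{lem:budget}. Otherwise $(b-\rho)-\xi(uz)\ge(\gamma-1)\rho-f\ge\rho/5$.

Next we choose how to cross each inner cell so that
\begin{equation}\label{eq:cell}
W+\eta\nu\le(h-f)+2\lambda f .
\end{equation}
An unprobed cell has $f=0$.

\smallskip\noindent{\bf Case 1:} $f\le\nu/5$. Take the plain edge. Then $W+\eta\nu\le h-\nu/5\le h-f$.

\smallskip\noindent{\bf Case 2:} $f>\nu/5$, and the apex has $x(z)>x(m)$. Then $z$ is a hidden pointer below $m$, and $\nu>\rho$. Take the plain edge. Splitting $\xi(um)$ at $z$ gives
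\[
W+\eta\nu=\rho+\xi(uz)+(2\lambda+\eta)\rho+y(zm)-(\gamma-1-2\lambda-\eta)(\nu-\rho).
\]
By~\eqref{eq:slack}, this is at most $b+y(zm)=h-f$.

\smallskip\noindent{\bf Case 3:} $f>\nu/5$ and $x(z)\le x(m)$. Take the bridge. It suffices to show that
\[
3\lambda\rho+\eta\nu\le(1-\lambda)(b-\rho)+\tau .
\]
Since $\nu\le\rho\le b$, Lem.~\ref{lem:budget} gives $b-\rho\ge\kappa\nu/80$. So half of $(1-\lambda)(b-\rho)$ pays for $\eta\nu$. If the bridge is tight, $\tau$ pays for $3\lambda\rho$. If it is not, then $\nu>\rho/2$, or $b-\rho>\rho/10$, or $f>\rho/10$. Each of these gives $b-\rho\ge\kappa\rho/160$, and the other half pays.

\smallskip
In (S1) and (S3), take $u,v,\bar s$ from Lem.~\ref{lem:chain}(b). In (S2), let $u$ be the record of the exit's cell and let $v=\bar s=s$. We walk from $p$ to $u$, then to $v$, then to $\bar s$.

The chosen track from $p$ to $u$ has $M\le\omega$ and $\sum\nu\ge M-x(pu)$. By Claim~B and~\eqref{eq:cell},
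\[
d(p,u)\le\omega-\eta\,(\omega-x(pu))+(\text{its share of }U+2\lambda V).
\]
If $v\ne u$, then Lem.~\ref{lem:chain}(a), \eqref{eq:N} and~\eqref{eq:d} give $d(u,v)\le\rho+\xi(uv)/5$. With~\eqref{eq:slack},
\[
d(u,v)+\eta\rho+2\lambda(b+f)\le b+2\lambda f .
\]
This also holds if $v=u$ and $\rho=0$. Note that $\rho=-x(uv)$, and that $y(sa)\le b+f$ in (S2). Finally, the levels between $v$ and $\bar s$ are uncovered. Outside the exceptional case of Lem.~\ref{lem:chain}(b), \eqref{eq:N} gives $d(v,\bar s)\le y(v\bar s)+\eta\,x(v\bar s)$. Adding the three bounds proves Claim~A when $s=\bar s$.

It remains to treat a latched base stopped at $q$, where we append the edge $q^*q$. Ordinarily this edge costs at most $\lambda\big(x(pq)-x(pq^*)+y(q^*q)\big)$. The term $\eta\,x(pq^*)\le0$ in the bound for $d(p,q^*)$ absorbs $-\lambda x(pq^*)$. In the exceptional case we use $d(v,q^*)\le y(vq^*)$, drop the terms in $\eta$, and pay at most $2\lambda y(q^*q)$ for the edge. This completes the induction.

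\paragraph{The contradiction.}
Take a shortest pair that attains $t$, and a frame in which it is a base $(p,q)$ with $\dir(pq)<\theta$. Thus $d(p,q)=x(pq)+y(pq)$.

Suppose that there is a record other than $p$ and $q$. Claim~B for the staircase gives
\[
d(p,q)\le x(pq)+y(pq)-(\gamma-1-2\lambda)\textstyle\sum\nu ,
\]
so every $\nu$ is $0$. Then $N$ is additive along the staircase, and each of its edges attains $t$. This contradicts the choice of $(p,q)$.

So $(p,q)$ is a single cell. Let $c$ be the nearest point to $q$ in $Z\setminus\{q\}$. By Lem.~\ref{lem:cavity} and the choice of $c$, the lune $L(c,q)$ has no point below $q$. Hence $q$ is a probe. It is not an exit, because $y(c')\ge y(q)$. So we obtain a bridge with $b=h=y(pq)$, $f=T=\nu=0$ and $\rho\le h$. If it is tight, then $W\le\rho+\lambda\rho(2+1.2-3.5)<h$. Otherwise $\rho<h/1.2$, and again $W<h$. Claim~B gives $d(p,q)<x(pq)+y(pq)$, a contradiction.
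\end{proof}

By Lem.~\ref{lem:span} and Thm.~\ref{thm:free}, the stretch factor of $YY_k$ is at most $480\cdot1.083/\lambda$. Since $\kappa=4\sin^2(\pi/k)\ge36/k^2$, this is less than $10^6k^2$, and Thm.~\ref{thm:main} follows.

\section{Proofs of Lemmas from \S\ref{sec:pre}}\label{sec:proofs}

\subsection{Proof of Lem.~\ref{lem:span}}
By Thm.~\ref{thm:del}, it suffices to replace each Delaunay edge $pq$ by a suitable path of length at most $240|pq|$. Call a Delaunay edge \emph{bad} if both of its half-lunes contain points. Convex hull edges are not bad. Every point of $L(u,v)$ sees $uv$ at an angle above $60\dg$. So if $uv$ is opposite an angle of at most $60\dg$ in a Delaunay triangle, one half-lune lies in the circumdisc and $uv$ is not bad. A triangle therefore has at most two bad edges, and the triangles joined across bad edges form strips, possibly closed.

\emph{Walk along a strip from a bad edge $e=uv$, in either direction. Until we reach a shorter bad edge or the end of the strip, all triangles lie in one disc of radius $|e|$.} To see this, take a point $w$ in the half-lune on the side of departure. It is well known that two points on the boundary of a disc are joined by a Delaunay path inside it: if the disc contains a third point, pass to two smaller discs and use induction. Apply this to the discs with diameters $uw$ and $wv$. Together with $e$, the two paths form a closed walk within distance $|e|$ of $w$. Its other edges are shorter than $e$.

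Follow the altitude from $w$ to a spot just across $e$. This spot is in neither disc, so the walk winds around it as often as the triangle $uvw$ does, namely zero times. Hence the walk winds around the first triangle of the strip. It also winds around each later one, until we cross an edge of the walk other than $e$. This proves the statement.

Now let $pq$ be bad, and walk from it in one direction. The statement, applied to a shortest edge, shows that the strip is not closed. Let $e$ be the shortest bad edge on our walk. Apply the statement to $e$ in both directions. Going backward we meet no shorter edge before $pq$, so $|e|\ge|pq|/2$. It also follows that all triangles of our walk lie within distance $4|pq|$ of $p$.

Each triangle but the last has two bad edges of length at least $|pq|/2$, and the angles opposite them lie between $60\dg$ and $120\dg$. If its third edge has length $\ell$, its area is at least $\sqrt3\,\ell|pq|/8$. These lengths therefore sum to at most $128\pi|pq|/\sqrt3<233|pq|$. The two remaining edges of the last triangle add at most $4|pq|$. None of these edges is bad, and together they join $p$ to $q$. \qed

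\subsection{Proof of Lem.~\ref{lem:cavity}}
Let $w\in S$ be right of $pq$. The closure of $S$ is convex, so the segments $wA$ and $wB$ meet the segment $pq$. Hence $|wq|\le|wB|+|pq|-|pB|<|pq|$, and similarly $|wp|<|pq|$. So $w\in H(p,q)$, and $w\notin\Pt$. If $\angle Bpq\le90\dg$, the part of the line beyond $p$ is farther from $B$ than $p$ is, and misses the closed lune. The same applies beyond $q$. \qed

\subsection{Proof of Lem.~\ref{lem:keep}}
A point of $a-C$ nearer to $a$ than $c$ would lie in $L(c,a)$ below $a$. So $a\to c$ is a Yao edge. If $c'\ne a$, then $c'\in L(c,a)$, which gives (a).

For (b), suppose that $w$ is the nearest point to $c$ that violates the first statement. Then $w\in L(c,a)$, so $w$ is above $a$. Hence $\dir(ca)<\dir(cw)<\dir(cc')$ and $|cw|<|cc'|\le|ca|$. Since $c$ retained a longer edge, the Yao neighbor $r$ of $w$ in $w-C$ is not $c$. Thus $|r-c|^2<2(r-c)\cdot(w-c)$. There are three possibilities.
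\begin{itemize}
\item If $r$ is below $c$, the inequality persists with $a$ in place of $w$. Then $r\in a-C$ is nearer to $a$ than $c$ is.
\item If $r$ is above $c$ and left of $cc'$, it persists with $c'$ in place of $w$. Then $r\in c'-C$ is nearer to $c'$ than $c$ is.
\item Otherwise $r\in\Pi(c,w)$ is a nearer violation than $w$.
\end{itemize}
Each is a contradiction. A point of $\Pi(c,c')$, or of $R(c,c')$ left of $cc'$, would contradict the Yao edge $c'\to c$. A point of $R(c,c')$ right of $cc'$ would contradict the first statement.

For (c), we have $|aw|>|ac|$, so $\angle awc$ is acute. Together with $x(w)>x(c)$, this gives the range of $\dir(wc)$. Next, $x(ca)\le|ca|\le|wa|\le x(wa)+y(wa)$, so $x(cw)\le y(wa)$. Finally, if $\dir(wc)\le90\dg$, then $(w-c)\cdot(r-c)\le0$. Otherwise $r-a\in K[\theta,180\dg]$ gives
\[
(w-c)\cdot(r-c)\le(w-c)\cdot(a-c)\le|wc|^2/2 .
\]
In both cases $|wr|\ge|cr|$. \qed

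\subsection{Proof of Lem.~\ref{lem:resp}}
For consecutive records $u,m$, the vectors $u-p$, $m-u$ and $q-m$ lie in $K[0,2\theta]$. So Lem.~\ref{lem:cavity} applies with $A=u$ and $B=m$. Every point of $H(u,m)$ is below $m$ and has a larger $\xi$ than $u$. If it were on or left of $pq$, it would be a zone point contradicting the choice of $m$. The same holds for a zone point right of the staircase. This proves (a).

Zone points below $u$ lie in $u+K[180\dg,180\dg+2\theta]$, so they are farther from $a$ than $u$ is. Hence $c$ is $u$ or is hidden. By Lem.~\ref{lem:keep}(c), $\mu\le y(ua)$.

\paragraph{Inner cell.}
In (R1) we have $x(z)>x(c)$, so $z\in c+C$. Points of $u+C$ with level at least $y(a)$ have depth at least $y(ua)\ge\mu$. So $z$ is hidden or $\dir(uz)\in(\theta,2\theta)$. In the latter case $|uz|\le|um|$. Then $z$ is not right of $um$, since it would be in $H(u,m)$. Hence $y(z)\ge y(m)$, and $x(z)\le x(m)$, as otherwise $z\in m+C$ would be farther from $u$ than $m$. If $z$ is hidden and above $m$, then $\xi(z)<\xi(m)$ gives $x(z)<x(m)$.

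In (R2) we have $x(m)>x(c)$. Otherwise $\xi(m)>\xi(c)$ and $y(c)<y(m)\le y(c')$ would put $m$ in $R(c,c')$.

So the new pointer lies in $c+C$, and its $x$ is at least that of the apex. Zone points between $a$ and the new pointer are hidden and at least as deep as the apex. This gives (c).

In an exit, $c'\in c+C$ has depth at least $\mu$, so it is not hidden. It is below $m$, so it is not a zone point. This gives (b).

\paragraph{Last cell.}
Part (c) is immediate from (R3). In an exit, $x(q^*)<x(c)$. Suppose that (b) fails. Then $c'$ is above $q^*$, so $c'\in q^*+C$. If the base is unlatched, then $X(q)>X(c)$ puts $q$ in $R(c,c')$, which is impossible.

Let the base be latched. Since $c$ is right of $q^*q$, we have $|qc|>|qq^*|$, so $q\to c$ is not a Yao edge and $c'\ne q$. As $\Pi(q^*,q)$ is empty, $c'$ is above $q$. As $\Pi(c,c')$ is empty, $q$ is right of $cc'$. But $q^*$ is left of $cc'$, so the segments $cc'$ and $q^*q$ cross. Now $|cq|>|cc'|$ by Lem.~\ref{lem:keep}(b), and $|q^*c'|>|q^*q|$ because $q^*\to q$ is a Yao edge. These two inequalities cannot both hold for crossing segments. \qed

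\subsection{Proof of Lem.~\ref{lem:budget}}
Let the $i$th probe in the cell be $a_i$, with target $c_i$. Let $v_i$ be the pointer before the response, and let $f_i$ be the length that the response covers. Put $\alpha_i=x(v_ia_i)$, $\beta_i=y(v_ia_i)$ and $\sigma_i=\alpha_i+\beta_i-|v_ia_i|$. Since $x(c_ia_i)\le|c_ia_i|\le|v_ia_i|$, we have $x(c_iv_i)\le\beta_i-\sigma_i$. The point produced is no deeper than $c_i$. Hence $\rho\le b-\sum\sigma_i$.

From $(\alpha_i+\beta_i)^2-|v_ia_i|^2=\kappa\alpha_i\beta_i$ we get $\sigma_i\ge\frac\kappa4\min(\alpha_i,\beta_i)$. By~\eqref{eq:sep}, $\alpha_i\ge\frac12\sum_{l\ge i}f_l$. Let $j$ be the last index with $\sum_{l\ge j}f_l\ge f/2$. Then
\[
\sum_{i\le j}\sigma_i\ge\frac\kappa8\min\Big(\sum_{i\le j}\beta_i,\ f/2\Big),\qquad \sum_{i\le j}f_i\ge f/2 .
\]
If $j$ is the last probe, then $\sum_{i\le j}\beta_i=b$. Otherwise $v_{j+1}$ is hidden, so
\[
\sum_{i\le j}(\beta_i+f_i)=y(uv_{j+1})\le\gamma\,\rho(v_{j+1})\le2\sum_{i\le j}\beta_i ,
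\]
and $\sum_{i\le j}\beta_i\ge f/2$. In both cases the lemma follows. \qed

\subsection{Proof of Lem.~\ref{lem:chain}}
Call $v\in Z$ \emph{exposed} if $\dir(wv)<90\dg+\theta$ for every lower point $w\in\Pt$ on or left of $pq$. Points below $p$ satisfy this as soon as $p$ does, so only zone points need checking. Records are exposed. So is a hidden pointer $v$. Indeed, a lower zone point with a larger $x$ is below the probe by Lem.~\ref{lem:resp}(c), and then Lem.~\ref{lem:keep}(c) applies, with $v\in c+C$.

\paragraph{Convex chains.}
Let $v$ be exposed, let $z\in\Pt$ be on or left of $pq$, and let $y(v)<\ell\le\min(y(z),y(q))$. Take the convex hull of $z$ and the zone points with levels in $[y(v),\ell)$, and follow its right side from $v$ to $z$. The directions increase along this chain. Suppose that they lie in $(\theta,90\dg+\theta)$. For an edge $AB$, let $S$ be the part to the right of $AB$ of the open disc with center $A$ and radius $|AB|$. All of $S$ has $x>x(B)\ge x(z)$. We show that $AB$ is free unless
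\begin{equation}\label{eq:obst}
S\text{ contains a point }w\in\Pt\text{ on or left of }pq\text{ with }y(w)\ge\ell .
\end{equation}

Assume that~\eqref{eq:obst} fails, and let $w\in\Pt\cap H(A,B)\subset S$. First let $w$ be on or left of $pq$. Its level is not in $[y(v),\ell)$, by convexity. It is not below $v$ either, because $(w-v)\cdot e_1>0$ and $v$ is exposed.

So $w$ is right of $pq$, which forces $\dir(AB)<\dir(pq)+90\dg$. We check the hypotheses of Lem.~\ref{lem:cavity}. If $A\ne p$, then $\dir(pq)\le\dir(pA)<90\dg+\theta$, so $|pB|\ge|AB|$. Also $|Aq|\ge|AB|$. If $q$ is right of $AB$, this holds because $q\notin S$. If $q$ is left of $AB$, then $B-A$ and $q-B$ both lie in $K[0,90\dg]$. Finally, $H(A,B)\subset p+K[\theta-90\dg,90\dg+\theta]$ misses the line beyond $p$, and $\angle Aqp\le90\dg$ rules out the line beyond $q$. So $w$ does not exist.

\paragraph{The chains in (a).}
Take $v=u$ and $\ell=\min(y(z),y(a))$. All points of the hull other than $u$ are hidden, so the directions exceed $2\theta$. They are below $90\dg+\theta$ by Lem.~\ref{lem:keep}(c), since $z\in c+C$.

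Let $w$ be as in~\eqref{eq:obst}. If $w$ were below $a$, we would have $z=c$ and $w\in c+C$, contrary to Lem.~\ref{lem:keep}(c). So $y(w)\ge y(a)$. Each edge of the chain is shorter than the amount by which it decreases $x$. Hence $|uw|<\rho(z)$ and $\rho(w)<\rho(z)$. In an inner cell this contradicts the choice of the response. In the last cell, rule (R3) shows that $x(q^*)\le x(z)$ and that $w$ is above $q^*$. We exclude this below.

\paragraph{The chains in (b).}
Take $z=\bar s$ and $\ell=y(\bar s)$. No zone point with level in $(y(v),\ell]$ lies in $v+C$. Up to the level of $q^*$, this holds because such points are hidden, and by the choice of the pointer. Above $q^*$, such a point would lie in $\Pi(q^*,q)$. So the directions exceed $\theta$.

In (S3), and in (S1) for an unlatched base, the directions are below $90\dg$. Then $S$ lies below $B$, and~\eqref{eq:obst} fails.

In (S1) for a latched base, let $Aq^*$ be the last edge. The point $A\in q-C$ is right of $q^*q$, so $|qA|>|qq^*|$. Therefore
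\[
\dir(Aq^*)<90\dg+\tfrac12\big(\dir(Aq)+\dir(q^*q)\big)<90\dg+\theta .
\]
If $\dir(Aq^*)>90\dg+3\theta/4$, then $\dir(q^*q)>\theta/2$, which gives $|q^*q|\le2y(q^*q)$. A point $w$ as in~\eqref{eq:obst} is again above $q^*$, and $x(q^*)=x(z)$.

\paragraph{Points above $q^*$.}
It remains to exclude a point $w\in S$ above $q^*$, given that $x(q^*)\le x(z)$ and $y(B)\le y(q^*)$. Here $w\in q^*+C$ and $\dir(AB)>90\dg$. If $X(q^*)>X(A)$, then $q^*\in R(A,w)$ lies in $S$, contrary to $x(q^*)\le x(z)$. So $X(q^*)<X(A)$. Since $X(q)>X(A)$, the base is latched, and $q\in A+C$. Hence
\[
|Aq|\ge y(Aq)>y(AB)\ge|AB|>|Aw| .
\]
Also $y(Aw)>|Aw|$, so $\dir(Aw)>\theta$ and $x(w)<x(q)$. As $\Pi(q^*,q)$ is empty, $w$ is above $q$, and then $X(w)<X(q)$. Both $q^*-A$ and $w-q$ now point up and left, so
\[
|q^*w|^2-|q^*q|^2=|Aw|^2-|Aq|^2-2(q^*-A)\cdot(w-q)<0 .
\]
This contradicts the Yao edge $q^*\to q$. \qed

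\subsection{Proof of Lem.~\ref{lem:bridge}}
Let $a$ be the last probe and $c$ its target. The first assertion was shown in the proof of Lem.~\ref{lem:resp}, as was the fact that $z\in c+C$ is on or left of $um$. Assume that $x(z)\le x(m)$. Every point with level at least $y(a)$ has depth at least $\rho=\rho(z)$. In particular $|uz|\le\rho\le|um|$, and for $w\in\Pt$,
\begin{equation}\label{eq:E}
\begin{array}{l}
\text{if $w$ is on or left of $um$, $y(w)\ge y(a)$ and $x(w)>x(z)$,}\\
\text{then $w$ is not hidden and $y(w)\ge y(m)$.}
\end{array}
\end{equation}

\paragraph{From $u$ to $z$.}
For hidden $z$, use Lem.~\ref{lem:chain}(a). Its edges are shorter than $\rho\le|um|$.

Suppose that $z\ne u$ is not hidden. A point of $u+K[0,2\theta]$ that is nearer to $u$ than $z$ must be below $a$, and so must be right of $um$. By Lem.~\ref{lem:cavity} for the pair $(u,m)$, no such point is in $H(u,z)$. None is in $u+K[\theta,2\theta]$ either, since it would be in $H(u,m)$. So $(u,z)$ is free, $u\to z$ is a Yao edge, and $L(u,z)$ has no point with a larger $\xi$ than $u$.

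Apply Lem.~\ref{lem:keep} to $u\to z$ in the frame $(-e_2,-e_1)$, whose level is $-\xi$. It gives a retained edge $z^*\to z$ with $\xi(z^*)\le\xi(u)$. Also $x(z^*)\le x(u)$, since otherwise $u$ would lie in the empty parallelogram of $z^*z$. So $z^*$ is in the zone of $(u,z)$, and by Lem.~\ref{lem:keep}(b) it latches this base.

\paragraph{From $z$ to $m$.}
If $z$ is below $m$, take the edge $zm$. If $z$ is above $m$, consider the points $w\in\Pt$ on or left of $um$ with $x(w)\ge x(z)$ and $y(m)\le y(w)\le y(z)$. Follow the lower side of their convex hull from $z$ to $m$.

Each such $w\ne z$ is not hidden and has $|uw|\ge\rho$. We claim that $(w-u)\cdot e_1>(z-u)\cdot e_1$. If $\dir(uw)>\theta$, this holds because $\dir(uw)<\dir(uz)$ and $|uw|\ge|uz|$. Otherwise $(w-u)\cdot e_1\ge y(uw)\ge\mu\ge|uz|$. So the chain has directions in $(\theta-90\dg,0)$, and it lies in the triangle $uzm$.

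In both cases, each edge $AB$ has direction in $(\theta-90\dg,\theta)$. Its ends lie in $c+C$, and $x(B)\le x(a)$ and $y(B)\ge y(a)$. Hence, by Lem.~\ref{lem:keep}(c),
\begin{equation}\label{eq:far}
|AB|\le|cB|\le|wB|\qquad\text{for all $w\in Z$ below $a$ with $x(w)\ge x(c)$.}
\end{equation}
This includes $w=u$. Similarly $|AB|\le|Am|\le|cm|\le|um|$, with equality throughout only if $A=c=u$ and $B=m$. This gives (d). It also shows that the triangle $uzm$ lies in the closure of $L(u,m)$. So by Lem.~\ref{lem:cavity}, $H(A,B)$ has no point of $\Pt$ right of $um$.

Let $w\in\Pt\cap H(A,B)$ be on or left of $um$. Then $x(w)>x(z)$. It is not below $u$, where it would be farther from $B$ than $u$ is. By~\eqref{eq:far} it is not below $a$. So by~\eqref{eq:E} it is at least as high as $m$. This is impossible if $z$ is below $m$, and contradicts convexity otherwise. Thus $AB$ is free.

\paragraph{The remaining properties.}
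A point between the bridge and $um$ has a larger $x$ than $z$. If it is below $a$, it is a hidden zone point, so $z$ is hidden too. It then lies right of the first convex chain or in $c+C$, and both are impossible. If it is not below $a$, then~\eqref{eq:E} and the second chain exclude it. This proves (a).

In (R2), the part of $\Pi(c,m)$ right of $cm$ is empty because $(c,m)$ is free. The rest is empty by Lem.~\ref{lem:keep}(c) and~\eqref{eq:E}. We have $y(c')\ge y(m)$, and $x(c')\le x(m)$ because $\Pi(c,c')$ is empty. So $c'$ is in the zone of $(m,c)$, and by Lem.~\ref{lem:keep}(b) it latches this base. \qed

\subsection{Proof of Lem.~\ref{lem:zones}}
A point in the zone of a back edge is obtained from a point of that edge by moving in direction $-e_1$. For a forward edge, we move in direction $e_1$.

In (a), we have $x(w)>x(z)$. If $w$ is above $u$, it is hidden or lies in the empty parallelogram of a latched edge $uz$. So $\rho(w)<\rho(z)$, and $w$ is below $a$.

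In (b), we have $y(w)\ge y(a)$. This is clear unless $w$ is in the zone of the edge $cm$ of (R2), and there it follows from Lem.~\ref{lem:keep}(c). So $\rho(w)\ge\rho(z)$, and $w$ is not hidden. Thus $w\in u+K[\theta,2\theta]$, and
\[
\xi(uw)-x(uw)=N(w-u)\ge|uw|\ge\rho(z)\ge-x(uz).
\]
Rearranging gives (b). \qed

\subsection{Proof of Lem.~\ref{lem:sweep}}
We use induction along the sweep. Let $g=(p_g,q_g)$ belong to the cell $(u,m)$ of the track. The point $a$ lies in the zone of the partner of $g$.

\paragraph{Inequality~\eqref{eq:sep}.}
Suppose that $g$ has direction below $\theta$ in its own frame. The track is the graph of a function, so $X(a)\ge X(q_g)$ in that frame. This gives~\eqref{eq:sep}, since $\cos\theta\ge1/2$.

There are two other kinds of edge. If $g$ is a back edge of a chain to a hidden apex, then $\xi\le\xi(u)$ on $g$, and~\eqref{eq:sep} follows from Lem.~\ref{lem:zones}(b).

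Otherwise $g$ is a forward edge of a chain descending from an apex above $m$. Let $a_1$ and $c_1$ be the last probe and target of its cell, and use the original frame. The point $a$ is in the zone of a back edge of this or an earlier cell, so $y(a)<y(a_1)$ by Lem.~\ref{lem:zones}(a). Also $x(c_1)<x(a)\le x(m)\le x(a_1)$. By Lem.~\ref{lem:keep}(c),
\[
y(p_g)-y(a)\ge y(a_1)-y(a)\ge x(c_1a)\ge x(q_ga),
\]
which implies~\eqref{eq:sep}.

In every case, $\xi(a)\ge\xi(u)$ if $g$ is a back edge, and $y(a)\le y(m)$ if $g$ is a forward edge. The zones of earlier back edges have $\xi\le\xi(u)$, and the zones of later forward edges have $y\ge y(m)$.

From now on we use the frame of $g$, so that $g$ is on the left and $a$ on the right. Let $r$ be the record $u$ if $g$ is a back edge, and $m$ otherwise. We have just shown that
\begin{equation}\label{eq:flat}
\begin{array}{l}
a\in w+C\text{ for $w=r$, and for every $w$ below $a$ in the zone of $g$}\\
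\text{or of an edge of the same kind farther left.}
\end{array}
\end{equation}
Note also that $p_g+K[180\dg,270\dg]$ has no point nearer to $a$ than $p_g$. It remains to find a target.

\paragraph{Case 1: $a$ is a record of the track.}
Let $n$ and $n'$ be the left and right ends of the base of the track. In this picture, the staircase and the line $nn'$ have directions between $-\theta$ and $\theta$. Extend the track by the rest of the staircase. No point of $\Pt$ lies between it and the segment $nn'$.

Let $c$ be the nearest point to $a$ among the lower points of the zone of $g$. Let $w\in\Pt\cap L(c,a)$ be below $a$. It is neither in that zone nor in $p_g+K[180\dg,270\dg]$. So if $X(w)\le X(a)$, it lies under the track. If $X(w)>X(a)$, then $w\in a+K[-90\dg,\theta-90\dg]$, so it lies under the staircase or under the line $nn'$. In both cases it must be under that line.

Now apply Lem.~\ref{lem:cavity} with $A=c$ and $B=a$. The point $c$ is on or above the line $nn'$, since it is $p_g$ or is on or left of $g$ with $\dir(p_gc)<90\dg+\theta$. By~\eqref{eq:flat}, $|ca|\le|p_ga|\le|ra|\le|na|$. Also $|ca|\le|cn'|$, since $n'\in a+K[-\theta,\theta]$. Both angles in the lemma are at most $2\theta$. So $w$ does not exist.

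\paragraph{Case 2: $a$ is not a record of the track.}
Then $a$ became the pointer of an edge $e^-$ in response to an earlier probe $a_0$, with target $c_0$. This is clear unless $a$ is the lower end of the partner of $g$. In that case let $e^-$ be the edge whose top is $a$. Just below $a$, the edges $g$ and $e^-$ were live partners and $g$ was not ahead, so $e^-$ was ahead. It is not latched, since the top of a latched edge is a record or a local maximum. So its pointer was $a$.

Let $c$ be the nearest point to $a$ among the points of the zone of $g$ with levels in $[y(a_0),y(a))$. This set contains $a_0$ or $p_g$. Suppose that $w\in\Pt\cap L(c,a)$ is below $a$. Since $a\in c+C$, the point $w$ is not in $a+K[-\theta,0]$.

Suppose that $y(w)\ge y(a_0)$. Then $w$ is in the zone of $e^-$ or of its partner at that level. In the former case $w\in a+K[-\theta,0]$, by Lem.~\ref{lem:resp}(c). In the latter case $w$ is in the zone of $g$ or in $p_g+K[180\dg,270\dg]$, and so is no nearer to $a$ than $c$. All of this is impossible. The same reasoning gives $|ca|\le|a_0a|$.

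So $w$ is below $a_0$, where $L(a_0,c_0)$ is empty. By Lem.~\ref{lem:resp}(c), $c_0\in a+K[-\theta,0]$. If $w$ is above the line $a_0c_0$, it lies in $R(a_0,c_0)$ or in $a+K[-\theta,0]$, which is again impossible.

For $w$ under that line, apply Lem.~\ref{lem:cavity} to the free pair $(a_0,c_0)$, with $A=c$ and $B=a$. We have $|ca|\le|a_0a|$ and $|ca|\le|cc_0|$. By~\eqref{eq:flat}, $a\in a_0+C$. So $c\in a_0+K[0,90\dg+\theta]$ is on or above the line, and both angles are at most $2\theta$. Hence $w$ does not exist.

\paragraph{Shortcuts.}
In an exit, $c'$ is right of $g$ and below its top, by Lem.~\ref{lem:resp}(b). The segment between partners is empty, so $c'$ is in the zone of $e$, and it is not the top of $e$. Either $e$ is the edge whose pointer is $a$, or $e$ lies above the sweep line and has not been probed. So its pointer has a level between those of $a$ and $c'$. A zone point of $e$ that violated (S3) would lie in $R(c,c')$, which is empty.

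Finally, the edges between two partners lie above the sweep line. An earlier shortcut stopped an edge that starts below the line, and all edges involved in that shortcut are consecutive. So none of them can lie between two live partners. \qed

\section{Conclusions}
The Sparse-Yao graph $YY_k$ is a spanner exactly when $k$ is even and at least $8$. The proof uses evenness through the cone $-C$, and it uses $k\ge8$ chiefly through $2\theta\le90\dg$. Our bound on the stretch factor is very large, and the true value for $YY_8$ is open. The proof also relies on resolving equal distances by a perturbation, and we have not treated arbitrary tie-breaking. It would be interesting to know whether the Theta-Theta graphs obey the same classification.

\end{document}
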